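\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{setting}{Setting}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\IC}{\mathbb C}
\newcommand{\IR}{\mathbb R}
\newcommand{\IN}{\mathbb N}
\newcommand{\IE}{\mathbb E}
\newcommand{\Y}{\mathcal Y}
\newcommand{\V}{\mathcal V}
\newcommand{\HH}{\mathcal H}
\newcommand{\UU}{\mathcal U}
\newcommand{\NN}{\mathcal N}
\newcommand{\mm}{{\boldsymbol m}}
\newcommand{\eps}{\varepsilon}

\title{Extrapolation in Operator Learning: Minimax Rates under Distribution Shift via Gaussian Priors}
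\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately a holomorphic operator can be predicted at inputs that the training distribution never produces. The operator is observed in white noise at $n$ random points of an infinite-dimensional box. The error is measured on a second box, which may be larger, displaced or rougher. We find the exact minimax exponent, both in mean square and uniformly. It is the minimum of three terms, governed by the input decay, the output smoothness and a pluripotential-theoretic constant of the domain of holomorphy. For $(\boldsymbol b,\eps)$-holomorphic operators this constant is explicit. Posterior means of Gaussian series priors attain every smaller exponent, and one correction step extends the result to all noise levels, including exact data. When the two boxes coincide, we close the gap between the $L^\infty$ minimax bounds of Hoang, Wang and Zech; neither bound is sharp in general. We also show that the two standard holomorphy classes can have different $L^\infty$ rates.
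\end{abstract}

\tableofcontents

\section{Introduction}
A surrogate for the solution operator of a differential equation is usually trained on random inputs. It is then evaluated on inputs supplied by an optimizer, a sampler or a new physical regime. In infinite dimensions even a slight mismatch is severe. If the training inputs have independent uniform coordinates and their amplitude is raised by one percent, then almost every test input lies outside the training support. Prediction thus becomes extrapolation, and arguments based on density ratios do not apply.

Holomorphic operators are the natural class for this problem. They include many parametric solution maps \cite{CDS,CCS,HSZ}, and they are determined by their values on the training support. Their mean-square minimax rate under the training distribution is known \cite{RWZ,HWZ}. For use on other inputs one needs to know
\begin{enumerate}[label=(\roman*)]
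\item\label{q1} the best possible mean-square rate under a shifted test distribution,
\item\label{q2} the best possible rate uniformly over a set of test inputs,
\item\label{q3} the dependence of these rates on the noise level.
\end{enumerate}
For noisy data, \ref{q2} was unresolved even when the test set is the training support, since the bounds in \cite[Theorem 1.1]{HWZ} differ by a power of $n$. We answer \ref{q1}--\ref{q3} at the level of exponents.

\subsection{Outline and Contributions}
Identify inputs with their coefficient sequences. Let the training inputs be uniform on a box $K$ with side lengths of order $j^{-s}$, and the test inputs uniform on a box $K'$ with side lengths of order $j^{-r}$, where $1<r\le s$. The ground truth $g_0$ is holomorphic on a bounded convex domain $D\supset K\cup K'$, and it is bounded there in an output norm of smoothness $t>0$. Let $\vartheta\in(0,1]$ be the best exponent in the inequality
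\begin{equation}\label{eq:twoconst}
\sup_{K'}|f|\le\Big(\sup_K|f|\Big)^{\vartheta}\Big(\sup_D|f|\Big)^{1-\vartheta}
\end{equation}
for bounded holomorphic functions $f$ of finitely many coordinates. The following statement summarizes Theorems \ref{th:upper} and \ref{th:lower}.

\begin{theorem}[Informal]\label{th:informal}
Let $D$ be a domain in $\ell^1$, and observe $g_0$ at $n$ training inputs in white noise of fixed intensity. The minimax test error is $n^{-\gamma+o(1)}$, where
\begin{align*}
\gamma&=\min\Big\{\frac\vartheta2,\ \frac{r-1/2}{2s},\ \frac t{2t+1}\Big\}&&\text{in root mean square on }K',\\
\gamma&=\min\Big\{\frac\vartheta2,\ \frac{r-1}{2s},\ \frac t{2t+1}\Big\}&&\text{uniformly on }K'.
\end{align*}
If $D$ is a domain in $\ell^2$, the uniform formula holds with middle term $(r-1/2)/(2s+1)$. In each case, every exponent below $\gamma$ is attained by the posterior mean of a Gaussian prior.
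\end{theorem}

The three terms are the costs of analytic continuation, of infinitely many inputs and of infinitely many outputs. These costs do not accumulate, so a mild but singular shift can leave the exponent unchanged (Example \ref{ex:dilation}). On the other hand, if $r<(s+1)/2$, then the first term of the mean-square formula is below the second for every domain $D$.

The method comes from Reinhardt and Zech \cite{RZ}. They place a Gaussian prior on the operator which is diagonal in an orthonormal basis (ONB) of the training space $L^2$. They then compare the posterior mean with coefficientwise shrinkage by splitting the empirical Gram matrix into a head and a tail. For holomorphic operators this succeeds because the coefficients decay algebraically while the basis functions are nearly bounded. We observe that this comparison controls each coefficient separately, and that such control can be carried outside the training support. To lose nothing in this transfer we change the basis. In the leading coordinates we use functions that are orthogonal both on $K$ and on a complex domain. In the remaining coordinates we group Legendre polynomials into dyadic blocks.

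Section \ref{sec:problem} introduces the model and the constant $\vartheta$. Section \ref{sec:posterior} constructs the prior and states the upper and lower bounds, including those for small noise. Section \ref{sec:appl} treats the case $K'=K$ and computes $\vartheta$ for the usual domains. Longer proofs are in the appendices.

\subsection{Existing Results}
\paragraph*{Learning Holomorphic Operators}
Under the training distribution, mean-square upper bounds for white noise were proved in \cite{RWZ} and matching lower bounds in \cite{HWZ}. For exact data see \cite{ADM}. Rates that track the noise level are asked for in \cite{BFN}. For the uniform error on $K$, \cite{HWZ} places the minimax exponent between
\begin{equation}\label{eq:HWZ}
\frac{\min\{s-1,t\}}{2\min\{s-1,t\}+3}\qquad\text{and}\qquad\frac{\min\{s-1,t\}}{2\min\{s-1/2,t\}+1}.
\end{equation}
That work assumes boundedness on an $\ell^1$-neighbourhood of $K$. It lists optimal rates under boundedness on a Hilbert space neighbourhood as an open question \cite[Section 2.1]{HWZ}. A uniform bound on $K$ for the posterior mean is given in \cite[Appendix D]{RZ}; for $t\ge s>3/2$ it leads to the exponent $(s-1)/(2s)$. Inputs outside $K$ are not considered in \cite{RZ}.

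\paragraph*{Distribution Shift}
Minimax theory for covariate shift usually assumes that the training distribution covers the test distribution \cite{KM,MPW}. For diagonal linear operators, \cite{dH} obtains rates when the smoothness of the test inputs differs from that of the training inputs. Closest to our problem is the work of Adcock, Brugiapaglia and Wang \cite{ABW}. They prove algebraic out-of-distribution bounds for holomorphic functions and operators, and they allow rougher test inputs. The possibility of extrapolating at an algebraic rate is therefore due to them. To our knowledge the minimax exponent has not been identified before.

\paragraph*{Analytic Continuation and Polynomial Expansions}
Power laws for stable extrapolation in one variable are studied in \cite{DT,Tre}. Extremal plurisubharmonic functions \cite{Kli} and doubly orthogonal bases \cite{Ber,Zah} are classical in finite dimensions. Our bound for single Legendre coefficients follows \cite{CDS}. Taylor expansion in dyadic blocks of variables was used by Li and Zhang \cite{LZ} to bound Kolmogorov widths.

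\subsection{Notation}
We write $\|f\|_A=\sup_{x\in A}\|f(x)\|$ and $x_+=\max\{x,0\}$, and abbreviate plurisubharmonic by psh. The spaces $\ell^q$ are complex, and $\IC^J$ is identified with the sequences that vanish after index $J$. For $A\subset\ell^q$, the set $A_J\subset\IC^J$ is the image of $A$ under truncation after index $J$. The Legendre polynomials $L_0,L_1,\dots$ are orthonormal for the uniform probability on $[-1,1]$. Constants in $\lesssim$, $\gtrsim$, $\simeq$ and constants called $C$ or $c$ never depend on $n$ or on the ground truth.

\section{Problem Formulation}\label{sec:problem}
\subsection{Measurement Model}
Let $\Y$ be a real Hilbert space with ONB $(\eta_j)_{j\in\IN}$, and put $\|y\|_t^2=\sum_jj^{2t}|\langle y,\eta_j\rangle|^2$ on its complexification $\Y_\IC$.

\begin{setting}\label{set}
Let $q\in\{1,2\}$, $s>1$, $1/q<r\le s$ and $t>0$.
\begin{enumerate}[label=(\alph*)]
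\item {\bf training inputs}: $\mu$ is the uniform product measure on $K=\prod_j[-j^{-s},j^{-s}]$.
\item {\bf test inputs}: $\mu'$ is the uniform product measure on $K'=\prod_j[\bar x_j-b_j,\bar x_j+b_j]$, where $b_j\simeq j^{-r}$ and only finitely many $\bar x_j$ are nonzero.
\item {\bf domain}: $D\subset\ell^q$ is open, bounded and convex, and contains $K\cup K'$. It is invariant under complex conjugation, and $D_J\subset D$ for all $J$.
\item {\bf ground truth}: $g_0$ belongs to the class $\HH^t(D)$ of holomorphic maps $g:D\to\Y_\IC$ with $g(K)\subset\Y$ and $\sup_D\|g\|_t\le1$.
\item {\bf data}: we observe $X_i\sim\mu$ and $Z_{ij}=\langle g_0(X_i),\eta_j\rangle+\sigma E_{ij}$ for $i\le n$, $j\in\IN$. The $E_{ij}$ are standard normal, and all $X_i$ and $E_{ij}$ are independent.
\end{enumerate}
\end{setting}

Both boxes are compact in $\ell^q$, and they may be disjoint. By the identity theorem and continuity, $g_0$ is real at every real point of $D$. The minimax risk is
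\[
\mathfrak M_p(n,\sigma)=\inf_{\tilde g}\sup_{g_0\in\HH^t(D)}\IE\|\tilde g-g_0\|_{L^p(\mu';\Y)},
\]
where the infimum runs over all measurable estimators. Throughout,
\[
(q,p)\in\{(1,2),\ (1,\infty),\ (2,\infty)\}.
\]
For continuous maps the $L^\infty(\mu')$-norm is $\|\cdot\|_{K'}$. Our upper bounds for $p=\infty$ therefore apply to every test distribution on $K'$.

\subsection{The Extrapolation Exponent}
Let $\chi$ be the Minkowski functional of $D$. It is convex and Lipschitz, and truncation does not increase it. By compactness, $a_0=\max_{K\cup K'}\chi<1$.

\begin{definition}\label{def:theta}
For $a>a_0$, let $\UU_J(a)$ be the set of psh functions $u$ on $aD_J$ with $u\le1$ everywhere and $u\le0$ on $K_J$. Set
\[
h(a)=\sup\{u(x):J\in\IN,\ u\in\UU_J(a),\ x\in K'_J\},\qquad\vartheta=1-h(1).
\]
\end{definition}

The next lemma shows in particular that this agrees with the description \eqref{eq:twoconst}. It is proved in Appendix \ref{app:theta}.

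\begin{lemma}\label{lem:theta}
Consider Setting \ref{set}.
\begin{enumerate}[label=(\roman*)]
\item\label{t1} The function $h$ is continuous on $(a_0,\infty)$.
\item\label{t2} If $f$ is holomorphic on $aD_J$ and $|f|\le1$, then $\|f\|_{K'_J}\le\|f\|_{K_J}^{1-h(a)}$.
\item\label{t3} We have $0<\vartheta\le(r-1/q)/(s-1/q)$.
\item\label{t4} For each $\theta>\vartheta$ there are $J\in\IN$ and $c>0$ such that, for every $\tau\in(0,1)$, some holomorphic $f$ on $D_J$ that is real at real points satisfies
\[
\|f\|_{D_J}\le\tfrac12,\qquad\|f\|_K\le\tau,\qquad\|f\|_{L^2(\mu')}\ge c\tau^\theta.
\]
\end{enumerate}
\end{lemma}

Our rates are expressed through
\begin{equation}\label{eq:rates}
\theta_*=\min\Big\{\vartheta,\ \frac{r-1/q+1/p}{s+1-1/q}\Big\},\qquad\gamma=\min\Big\{\frac{\theta_*}2,\ \frac t{2t+1}\Big\}.
\end{equation}

\section{Posterior Analysis outside the Training Support}\label{sec:posterior}
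\subsection{Prior Distribution}\label{sec:prior}
Fix $\theta\in(0,\theta_*)$. Fix $\varrho\in(1/s,1)$ if $q=1$, and put $\varrho=2/3$ if $q=2$. By Lemma \ref{lem:theta} \ref{t1} we can choose $a_0<a<a'<1$ with $1-h(a)>\theta$. By \eqref{eq:rates} and Lemma \ref{lem:theta} \ref{t3} we can choose $\eps_0>0$ with
\begin{equation}\label{eq:eps0}
\frac1q-r+\theta\Big(s-\frac1q\Big)+\Big(\theta-\frac1p\Big)_++5\eps_0<0,\qquad1-\varrho\Big(s+1-\frac1q\Big)+3\eps_0<0.
\end{equation}
In what follows $\V$ is a finite-dimensional Euclidean space, and no constant depends on its dimension. We begin with the basis in the leading coordinates; see Appendix \ref{app:head} for the proof.

\begin{lemma}\label{lem:head}
For each $J$ there are bounded positive numbers $(\beta_k)_{k\in\IN}$ and holomorphic functions $(\varphi_k)_{k\in\IN}$ on $\Omega=a'D_J$ with the following properties. The $\varphi_k$ form a real ONB of $L^2(K_J)$ for the uniform probability, and
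\begin{equation}\label{eq:headsums}
\sum_k\beta_k^{1-\theta}\|\varphi_k\|_K\|\varphi_k\|_{K'}<\infty,\qquad\sum_k\beta_k^\varrho\|\varphi_k\|_K^2<\infty.
\end{equation}
If $F:\Omega\to\V_\IC$ is bounded, holomorphic and real at real points, then $F_k=\int F\varphi_k\,d\mu$ satisfies $\|F_k\|\le\beta_k\|F\|_\Omega$, and $F=\sum_kF_k\varphi_k$ pointwise on $\Omega$.
\end{lemma}

Take $J=2^{l_0}$ and split the remaining coordinates into the blocks $B_l=\{2^l+1,\dots,2^{l+1}\}$, $l\ge l_0$. For a finitely supported sequence $\mm=(m_l)_{l\ge l_0}$ of nonnegative integers, let $\Lambda_\mm$ consist of the multiindices $\nu=(\nu_j)_{j>J}$ with $\sum_{j\in B_l}\nu_j=m_l$ for all $l$. Put
\[
N_\mm=\prod_l2^{lm_l},\qquad d_\mm=|\Lambda_\mm|\in[1,N_\mm],\qquad L_\nu(x)=\prod_{j>J}L_{\nu_j}(j^sx_j).
\]
For every $c>0$,
\begin{equation}\label{eq:Nsum}
\sum_\mm N_\mm^{-c}=\prod_{l\ge l_0}(1-2^{-lc})^{-1}<\infty.
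\end{equation}
For $\alpha=(k,\nu)$ with $\nu\in\Lambda_\mm$ define
\[
\psi_\alpha=\varphi_kL_\nu,\qquad\omega_\alpha=\|\psi_\alpha\|_K\ge1,\qquad\kappa_\alpha=\kappa_{k,\mm}=\beta_k\,N_\mm^{1/q-s+\eps_0}/d_\mm.
\]
The $\psi_\alpha$ form an ONB of $L^2(\mu)$, and the $\kappa_\alpha$ are bounded. Let $\HH(D;\V)$ be the class of holomorphic $g:D\to\V_\IC$ with $g(K)\subset\V$ and $\|g\|_D\le1$. For such $g$ write
\[
g_\alpha=\int g\psi_\alpha\,d\mu,\qquad g_{k,\mm}=\sum_{\nu\in\Lambda_\mm}g_{(k,\nu)}L_\nu.
\]
The following lemma fixes $l_0$. It is proved in Appendix \ref{app:blocks}.

\begin{lemma}\label{lem:blocks}
For sufficiently large $l_0$ the following hold.
\begin{enumerate}[label=(\roman*)]
\item\label{b1} We have $\|L_\nu\|_K\le N_\mm^{\eps_0}$ for $\nu\in\Lambda_\mm$. Every $P=\sum_{\nu\in\Lambda_\mm}P_\nu L_\nu$ with $P_\nu\in\V$ satisfies $\|P\|_{K'}\le N_\mm^{s-r+\eps_0}\|P\|_K$. At most $N_\mm^{\eps_0}d_\mm$ pairs $\nu,\nu'\in\Lambda_\mm$ have $\int L_\nu L_{\nu'}\,d\mu'\ne0$.
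\item\label{b2} The sums $\sum_\alpha\kappa_\alpha^\varrho\omega_\alpha^2$ and $\sum_\alpha\kappa_\alpha\|\psi_\alpha\|_{K\cup K'}$ are finite.
\item\label{b3} Every $g\in\HH(D;\V)$ satisfies $\|g_{k,\mm}\|_K\le2d_\mm\kappa_{k,\mm}$, and $g=\sum_{k,\mm}\varphi_kg_{k,\mm}$ uniformly on $K'$.
\item\label{b4} If $q=1$, every $g\in\HH(D;\V)$ satisfies $\|g_\alpha\|\le\kappa_\alpha$.
\end{enumerate}
\end{lemma}

With independent standard normal $\xi_{\alpha j}$, the prior is the law of
\begin{equation}\label{eq:prior}
G=\sum_{Q\in\{1,2,4,\dots\}}Q^{-t-1/2}\sum_{Q\le j<2Q}\sum_\alpha\kappa_\alpha\xi_{\alpha j}\psi_\alpha\eta_j.
\end{equation}
By Lemma \ref{lem:blocks} \ref{b2}, $G$ is almost surely continuous on $K\cup K'$.

\subsection{Posterior Mean Estimator}
Prior and likelihood factorize over the output coordinates. Let $\V_Q=\operatorname{span}\{\eta_j:Q\le j<2Q\}$ and $Y_i^Q=Q^t\sum_{Q\le j<2Q}Z_{ij}\eta_j$. For $\sigma>0$ the posterior mean is $\hat g_n=\sum_QQ^{-t}\hat f^Q$, where $\hat f^Q$ minimizes
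\begin{equation}\label{eq:ridge}
\frac1n\sum_{i=1}^n\|Y_i^Q-f(X_i)\|^2+\lambda\sum_\alpha\frac{\|f_\alpha\|^2}{\kappa_\alpha^2}\qquad\text{over }f=\sum_\alpha f_\alpha\psi_\alpha,\quad f_\alpha\in\V_Q,
\end{equation}
with $\lambda=\sigma^2Q^{2t+1}/n$. This is the usual identity between Gaussian posterior means and ridge estimators, cf.\ \cite[Section 3]{RZ}. The estimator uses no test samples.

\begin{theorem}\label{th:upper}
Consider Setting \ref{set} with fixed $\sigma>0$. Let $0<\theta<2\gamma$, and use the prior \eqref{eq:prior}. Then for all sufficiently large $n$,
\[
\sup_{g_0\in\HH^t(D)}\IE\|\hat g_n-g_0\|_{L^p(\mu';\Y)}^2\le Cn^{-\theta}.
\]
\end{theorem}

\subsection{Small Noise and Exact Data}
For small $\sigma$, almost $n$ coefficients can be resolved, and our bound for the posterior mean no longer controls them one by one. We restore this control with a Monte Carlo correction of the residual, a device used in \cite{Kri}.

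Let $n_1=\lfloor n/2\rfloor$ and $0<s'<1/\varrho$. For each $Q$, let $\hat f^Q$ be the estimator \eqref{eq:ridge} based on the first $n_1$ observations, with $\lambda=\sigma^2Q^{2t+1}/n_1+n_1^{-2s'}$. Put
\begin{equation}\label{eq:corr}
\check f^Q_\alpha=\frac{\kappa_\alpha^2}{\kappa_\alpha^2+\lambda}\bigg(\hat f^Q_\alpha+\frac1{n_1}\sum_{i=n_1+1}^{2n_1}\big(Y_i^Q-\hat f^Q(X_i)\big)\psi_\alpha(X_i)\bigg),\qquad\check g_n=\sum_QQ^{-t}\sum_\alpha\check f_\alpha^Q\psi_\alpha.
\end{equation}

\begin{theorem}\label{th:small}
Consider Setting \ref{set} with $q=1$, and let $\eps>0$. For a suitable choice of $\theta$, $\varrho$ and $s'$, all sufficiently large $n$ and all $\sigma\in[0,1]$,
\[
\sup_{g_0\in\HH^t(D)}\Big(\IE\|\check g_n-g_0\|^2_{L^p(\mu';\Y)}\Big)^{1/2}\le Cn^\eps\Big(n^{-s\theta_*}+\Big(\frac{\sigma^2}n\Big)^\gamma\Big),
\]
where $C$ does not depend on $\sigma$.
\end{theorem}

Theorems \ref{th:upper} and \ref{th:small} are proved in Appendix \ref{app:upper}.

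\subsection{Minimax Optimality}
No estimator improves on these exponents. The proof is in Appendix \ref{app:lower}.

\begin{theorem}\label{th:lower}
Consider Setting \ref{set} and let $\eps>0$.
\begin{enumerate}[label=(\roman*)]
\item For fixed $\sigma>0$ and all sufficiently large $n$, we have $\mathfrak M_p(n,\sigma)\ge cn^{-\gamma-\eps}$.
\item If $q=1$, there is $c>0$ such that for all sufficiently large $n$ and all $\sigma\in[0,1]$,
\[
\mathfrak M_p(n,\sigma)\ge cn^{-\eps}\Big(n^{-s\theta_*}+\Big(\frac{\sigma^2}n\Big)^\gamma\Big).
\]
\end{enumerate}
\end{theorem}

For exact data and $q=1$ the minimax exponents are thus $\min\{s\vartheta,r-1/2\}$ for $p=2$ and $\min\{s\vartheta,r-1\}$ for $p=\infty$.

\section{Applications}\label{sec:appl}
\subsection{Uniform Error on the Training Support}
When $K'=K$, the shape of the domain plays no role.

\begin{corollary}\label{cor:sup}
Let $K'=K$, $s>1$, $t>0$ and $\sigma>0$, and let $D$ be any bounded open neighbourhood of $K$ in $\ell^q$. Then $\mathfrak M_\infty(n,\sigma)=n^{-\gamma+o(1)}$, where
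\[
\gamma=\min\Big\{\frac{s-1}{2s},\frac t{2t+1}\Big\}\quad\text{if }q=1,\qquad\gamma=\min\Big\{\frac{2s-1}{4s+2},\frac t{2t+1}\Big\}\quad\text{if }q=2.
\]
The lower bounds hold already for affine maps of finitely many coordinates.
\end{corollary}
\begin{proof}
For small $\delta$, the open $\delta$-neighbourhood of $K$ lies in $D$ and satisfies Setting \ref{set} with $r=s$ and $\vartheta=1$. Theorem \ref{th:upper} gives the upper bound. The lower bound follows from Steps 1, 3 and 4 of Appendix \ref{app:lower}, which use only affine maps and the boundedness of $D$.
\end{proof}

The class in \cite{HWZ} is, up to normalization, a subclass of ours for $q=1$ that contains these affine maps. The first formula is therefore its minimax exponent in the random-design model. The left exponent in \eqref{eq:HWZ} is never sharp, and the right one fails to be sharp exactly when $(s-1)/2<t<s-1/2$.

The second formula answers the question in \cite[Section 2.1]{HWZ} for the uniform loss and bounded neighbourhoods. Boundedness on a Hilbert space neighbourhood gives a strictly faster rate whenever $t>(s-1)/2$. For $s=3$ and $t=2$, for example, \eqref{eq:HWZ} gives the interval $[2/7,2/5]$. The true exponent is $1/3$, and it is $5/14$ for the Hilbert space class.

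\subsection{Unions of Bernstein Polyellipses}
The usual domain for $(\boldsymbol b,\eps)$-holomorphy \cite{CCS,ADM} with weights $j^{-s}$ is, in our coordinates and up to its boundary,
\[
D^\delta=\Big\{z\in\ell^1:\sum_j\Big(\frac{|z_j-j^{-s}|+|z_j+j^{-s}|}2-j^{-s}\Big)<\delta\Big\}.
\]
It satisfies Setting \ref{set} as soon as it contains $K'$. The next formula is proved in Appendix \ref{app:explicit}.

\begin{proposition}\label{prop:explicit}
Let $D=D^\delta\supset K'$ and $\Gamma_j=\arcosh\max\{1,j^s(|\bar x_j|+b_j)\}$. Then
\[
1-\vartheta=\inf\Big\{v>0:\sum_jj^{-s}\big(\cosh(\Gamma_j/v)-1\big)<\delta\Big\}.
\]
\end{proposition}

\begin{example}\label{ex:dilation}
Let $K'=RK$ with $1<R<R_0=1+\delta/\sum_jj^{-s}$. Then $\mu'(K)=0$ and $\vartheta=1-\arcosh R/\arcosh R_0$. For $p=2$ and $t\ge s-1/2$, the in-distribution exponent $(s-1/2)/(2s)$ persists if and only if
\[
R\le\cosh\Big(\frac{\arcosh R_0}{2s}\Big).
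\]
Beyond this threshold the exponent is $\vartheta/2$, which tends to zero as $R\to R_0$.
\end{example}

\section{Conclusion and Outlook}
We identified the minimax exponent for extrapolating holomorphic operators from one box to another, and we showed that Gaussian posterior means come arbitrarily close to it. As a special case we obtained the uniform minimax exponent on the training support for both standard holomorphy classes.

Our bounds leave factors $n^{o(1)}$ undetermined. For domains in $\ell^2$ we treated only the uniform loss at a fixed noise level. Test inputs that are smoother than the training inputs, and shifts of infinitely many centres $\bar x_j$, are not covered. Finally, the prior depends on $D$, $s$ and $t$, and it remains to be seen whether one can adapt to the domain.

\appendix
\section{Proofs of Section \ref{sec:problem}}
\subsection{Auxiliary Results}
\begin{lemma}\label{lem:nik}
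Let $I\subset\IR^J$ be a nondegenerate compact box with its uniform probability, and let $O\subset\IC^J$ be an open neighbourhood of $I$. There are $c,C>0$, and $C_\eps>0$ for each $\eps\in(0,1)$, such that the following holds for all holomorphic $f$ on $O$ with $|f|\le1$. For every $d\in\IN$, some polynomial $P$ of degree less than $d$ in each variable satisfies $\|f-P\|_I\le Ce^{-cd}$. Moreover, $\|f\|_I\le C_\eps\|f\|_{L^2(I)}^{1-\eps}$.
\end{lemma}
\begin{proof}
The set $O$ contains a Bernstein polyellipse around $I$. The Chebyshev coefficients of $f$ thus decay geometrically, and truncation gives $P$. Expanding $P$ in Legendre polynomials and using $\sum_{k<d}(2k+1)=d^2$ gives $\|P\|_I\le d^J\|P\|_{L^2(I)}$. Hence $\|f\|_I\le d^J\|f\|_{L^2(I)}+2Cd^Je^{-cd}$. If $f$ does not vanish on all of $I$, take $d=1+\lceil c^{-1}\log(1/\|f\|_{L^2(I)})\rceil$.
\end{proof}

Let $\mathfrak g(\zeta)=\log|\zeta+\sqrt{\zeta^2-1}|\ge0$ be the Green function of $[-1,1]$. It is subharmonic on $\IC$, and $\zeta=\cos(\phi+\mathrm i\,\mathfrak g(\zeta))$ for some real $\phi$. From this representation,
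\begin{equation}\label{eq:green}
\cosh\mathfrak g(\zeta)=\tfrac12(|\zeta-1|+|\zeta+1|),\qquad\operatorname{dist}(\zeta,[-1,1])\le\sinh\mathfrak g(\zeta)\le|\zeta|.
\end{equation}

\begin{lemma}\label{lem:strip}
Let $z\in\IC^J$ and $v\in(0,1]$. Suppose that $D_J$ contains every $z'$ with $\mathfrak g(j^sz'_j)\le\mathfrak g(j^sz_j)/v$ for all $j\le J$. Then $u(z)\le v$ for all $u\in\UU_J(1)$.
\end{lemma}
\begin{proof}
Write $z_j=j^{-s}\cos(\phi_j+\mathrm i\,\mathfrak g(j^sz_j))$ and put $z_j(\zeta)=j^{-s}\cos(\phi_j+\mathrm i\zeta\,\mathfrak g(j^sz_j)/v)$. This curve maps the strip $0\le\operatorname{Re}\zeta\le1$ into $D_J$ and the imaginary axis into $K_J$. The three-lines theorem for subharmonic functions gives $u(z(\zeta))\le\operatorname{Re}\zeta$. Take $\zeta=v$.
\end{proof}

We also use the Ohsawa--Takegoshi theorem \cite{OT} for extension from a point, in the form used in \cite{Dem}. Let $O\subset\IC^J$ be a bounded convex domain, $u$ psh on $O$, and $u(x_0)>-\infty$. Then there is a holomorphic $F$ on $O$ with
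\begin{equation}\label{eq:OT}
F(x_0)=e^{u(x_0)},\qquad\int_O|F|^2e^{-2u}\le C(O).
\end{equation}

\subsection{Proof of Lemma \ref{lem:theta}}\label{app:theta}
{\bf Step 1 (proof of \ref{t1}).} Let $a_0<a_1<a_2$, $v=(a_1-a_0)/(a_2-a_0)$ and $u\in\UU_J(a_1)$. The function $\chi_1=(\chi-a_0)/(a_2-a_0)$ is convex, hence psh, and equals $v$ on the boundary of $a_1D_J$. Since $vu\le v$, the function equal to $\max\{vu,\chi_1\}$ on $a_1D_J$ and to $\chi_1$ on the rest of $a_2D_J$ is psh. It belongs to $\UU_J(a_2)$, so $vh(a_1)\le h(a_2)$. Restriction gives $h(a_2)\le h(a_1)$, and continuity follows.

{\bf Step 2 (proof of \ref{t2}).} We may assume $0<\|f\|_{K_J}<1$. Then $u=1-\log|f|/\log\|f\|_{K_J}$ belongs to $\UU_J(a)$, and the claim is the inequality $u\le h(a)$ on $K'_J$.

{\bf Step 3 (proof of \ref{t3}).} Let $\Delta=\sup_{z\in D}\|z\|_q$ and $f(z)=\Delta^{-1}M^{1/q-1}\sum_{M<j\le2M}z_j$. Then $|f|\le1$ on $D$, while $\|f\|_K\simeq M^{1/q-s}$ and $\|f\|_{K'}\simeq M^{1/q-r}$. Letting $M\to\infty$ in \ref{t2} gives the upper bound for $\vartheta$.

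For positivity choose $v\in(0,1)$ with $s-(s-r)/v>1/q$, and let $z\in\IC^J$ satisfy $|z_j|\le cj^{-r}$. By \eqref{eq:green}, the points $z'$ in Lemma \ref{lem:strip} have distance at most
\[
\Big\|\Big(j^{-s}\sinh\big(v^{-1}\arsinh(cj^{s-r})\big)\Big)_{j\in\IN}\Big\|_q
\]
from $K$. This norm is finite, and it tends to zero as $c\to0$ by dominated convergence. For some $c>0$ independent of $J$ we thus have $u(z)\le v$ for all such $z$ and all $u\in\UU_J(1)$.

Now let $x\in K'_J$. As $\chi(x)\le a_0$ and $K'$ is bounded, $\zeta\mapsto u(\zeta x)$ is subharmonic and at most $1$ on a convex neighbourhood of $[0,1]$ independent of $J$, $u$ and $x$. It is at most $v$ on a fixed disc around $0$. The two-constants theorem gives $u(x)\le1-c'$ with a uniform $c'>0$.

{\bf Step 4 (proof of \ref{t4}).} Choose $\theta_1>\vartheta$ and $\eps\in(0,1)$ with $\theta_1\le(1-\eps)^2\theta$. By \ref{t1} there are $a_1>1$, $J$, $u\in\UU_J(a_1)$ and $x_0\in K'_J$ with $u(x_0)>1-\theta_1$. Define $T>0$ by $e^{-(1-\eps)T}=\tau$, and apply \eqref{eq:OT} to $Tu$ on $a_1D_J$.

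The set $D_J$ is relatively compact in $a_1D_J$, and $u<\eps$ near $K_J$ by upper semicontinuity. The mean value inequality therefore gives $\|F\|_{D_J}\le C_1e^T$ and $\|F\|_{K_J}\le C_1e^{\eps T}$, with $C_1$ independent of $T$. Put
\[
f(z)=\frac{F(z)+\overline{F(\bar z)}}{4C_1e^T}.
\]
Then $|f|\le1/2$, $\|f\|_K\le\tau$ and $f(x_0)\gtrsim e^{-\theta_1T}$. Lemma \ref{lem:nik} on $K'_J$ yields $\|f\|_{L^2(\mu')}\gtrsim e^{-\theta_1T/(1-\eps)}\ge\tau^\theta$.\qed

\section{Proofs of Section \ref{sec:posterior}}
\subsection{Proof of Lemma \ref{lem:head}}\label{app:head}
Let $\mathcal A$ be the real Hilbert space of holomorphic $f$ on $\Omega$ that satisfy $f(\bar z)=\overline{f(z)}$ and are square integrable for normalized volume. Its unit ball is uniformly bounded on the relatively compact subset $aD_J$. The restriction map $\mathcal A\to L^2(K_J)$ is injective by the identity theorem. Its range contains the polynomials and is thus dense.

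By Lemma \ref{lem:nik}, this map is compact and its singular values satisfy $\beta_{d^J+1}\lesssim e^{-cd}$. Hence $\sum_k\beta_k^\eps<\infty$ for every $\eps>0$. The singular value decomposition provides an ONB $(\varphi_k)$ of $L^2(K_J)$ for which $(\beta_k\varphi_k)$ is an ONB of $\mathcal A$. Lemma \ref{lem:nik} and Lemma \ref{lem:theta} \ref{t2} give, for every $\eps\in(0,1)$,
\[
\|\beta_k\varphi_k\|_K\lesssim\beta_k^{1-\eps},\qquad\|\beta_k\varphi_k\|_{K'}\lesssim\beta_k^{(1-\eps)(1-h(a))}.
\]
Since $1-h(a)>\theta$, a small $\eps$ yields \eqref{eq:headsums}.

For a unit vector $y\in\V$, the function $f=\langle F,y\rangle$ lies in $\mathcal A$ with norm at most $\|F\|_\Omega$, and $\langle F_k,y\rangle=\beta_k\langle f,\beta_k\varphi_k\rangle_{\mathcal A}$. This proves the bound for $F_k$. The expansion of $f$ converges in $\mathcal A$, and hence pointwise.\qed

\subsection{Proof of Lemma \ref{lem:blocks}}\label{app:blocks}
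Write points as $(z,y)$, where $z$ collects the first $J$ coordinates, and let $y_l$ be the part of $y$ in $B_l$. By convexity there is $\delta_1>0$, independent of $J$, such that $(z,y)\in D$ whenever $z\in\Omega$ and $\|y\|_q\le\delta_1$. We have $\|y_l\|_q\le2^{l(1/q-s)}$ on $K$ and $\|y_l\|_q\lesssim2^{l(1/q-r)}$ on $K'$. Take $l_0$ so large that $\bar x_j=0$ for $j>J$ and
\begin{equation}\label{eq:l0}
\sum_{l\ge l_0}\frac{12l^2}{\delta_1}\sup_{K\cup K'}\|y_l\|_q\le\frac12.
\end{equation}
In particular $\|y\|_q\le\delta_1/2$ on $K\cup K'$. Below, finitely many factors of the form $\prod_l(Cl^2)^{m_l}$ occur, with $C$ independent of $l_0$. After enlarging $l_0$, each of them is at most $N_\mm^{\eps_0}$.

We use Bernstein's inequality for a polynomial $P$ of degree at most $m$ in one variable:
\begin{equation}\label{eq:bern}
\|P(\zeta)\|\le(2|\zeta|+1)^m\|P\|_{[-1,1]},\qquad\zeta\in\IC.
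\end{equation}

{\bf Step 1 (proof of \ref{b1} and \ref{b2}).} First, $\|L_\nu\|_K=\prod_j(2\nu_j+1)^{1/2}\le\prod_l2^{m_l}$. Next, the $l$-th block of $K'$ lies in the $l$-th block of $K$ dilated by $C2^{l(s-r)}$. Applying \eqref{eq:bern} to the dilation parameter of each block gives $\|P\|_{K'}\le\|P\|_K\prod_l(C2^{l(s-r)})^{m_l}$.

By parity, $\int L_\nu L_{\nu'}\,d\mu'=0$ unless $\nu+\nu'=2\nu''$ for some $\nu''\in\Lambda_\mm$. Each $\nu''$ arises from at most $\prod_j(2\nu''_j+1)\le\prod_l3^{m_l}$ pairs. This proves \ref{b1}.

Using \ref{b1} and $d_\mm\le N_\mm$, we get
\begin{align*}
\sum_\alpha\kappa_\alpha^\varrho\omega_\alpha^2&\le\sum_k\beta_k^\varrho\|\varphi_k\|_K^2\sum_\mm N_\mm^{1-\varrho(s+1-1/q)+3\eps_0},\\
\sum_\alpha\kappa_\alpha\|\psi_\alpha\|_{K'}&\le\sum_k\beta_k\|\varphi_k\|_{K'}\sum_\mm N_\mm^{1/q-r+3\eps_0}.
\end{align*}
Both are finite by \eqref{eq:eps0}, \eqref{eq:headsums} and \eqref{eq:Nsum}. As $\kappa_\alpha\omega_\alpha\lesssim\kappa_\alpha^\varrho\omega_\alpha^2$, this proves \ref{b2}.

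{\bf Step 2 (block projections).} Let $\Pi_\mm$ be the orthogonal projection in the variable $y$ onto the span of $L_\nu$, $\nu\in\Lambda_\mm$. Let $P$ be a polynomial of degree at most $m'_l$ in block $l$. Then $\Pi_\mm P=0$ unless $\mm\le\mm'$, and we claim that
\begin{equation}\label{eq:proj}
\|\Pi_\mm P\|_K\le\|P\|_K\prod_l3^{m'_l}.
\end{equation}
In one variable, the map $L_k\mapsto\zeta^kL_k$ does not increase the supremum norm if $\zeta\in[-1,1]$. Indeed, it is the harmonic extension of a zonal function from the unit sphere of $\IR^3$ to the ball, so the maximum principle applies.

Apply this map to all variables of one block $B_l$. The result is a polynomial in $\zeta$ of degree at most $m'_l$, bounded by $\|P\|_K$ on $[-1,1]$. Its coefficients are the components of $P$ of fixed Legendre degree in $B_l$. By \eqref{eq:bern} and Cauchy's estimate on $|\zeta|=1$, they are bounded by $3^{m'_l}\|P\|_K$. Repeating this for each block proves \eqref{eq:proj}.

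{\bf Step 3 (proof of \ref{b3}).} Fix $z\in\Omega$. Let $T_{\mm'}(y)$ be the part of the Taylor series of $g(z,\cdot)$ at $0$ that is homogeneous of degree $m'_l$ in each $y_l$. Multiply each block $y_l$ by a complex variable of modulus $\delta_1/(4l^2\|y_l\|_q)$. The resulting points lie in $D$, so Cauchy's estimate gives
\[
\|T_{\mm'}(y)\|\le\prod_l\big(4l^2\|y_l\|_q/\delta_1\big)^{m'_l}.
\]
By \eqref{eq:l0}, $\sum_{\mm'}T_{\mm'}$ converges absolutely and uniformly on $K\cup K'$. Its sum is $g(z,y)$ when $y$ has finitely many nonzero blocks, and hence in general by continuity.

Put $v_l=12l^22^{l(1/q-s)}/\delta_1$. We may assume $\sum_{l\ge l_0}v_l\le1/2$. Then \eqref{eq:proj} yields
\begin{equation}\label{eq:blocksum}
\|\Pi_\mm g(z,\cdot)\|_K\le\sum_{\mm'\ge\mm}\|\Pi_\mm T_{\mm'}\|_K\le\prod_l\frac{v_l^{m_l}}{1-v_l}\le2N_\mm^{1/q-s+\eps_0}.
\end{equation}
Lemma \ref{lem:head}, applied to $z\mapsto\Pi_\mm g(z,y)$, gives the bound for $g_{k,\mm}$.

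By \ref{b1} and \eqref{eq:blocksum}, the double series $\sum_{\mm,\mm'}\Pi_\mm T_{\mm'}$ converges absolutely on $K'$. Summing it in both orders shows $g=\sum_\mm\Pi_\mm g$ there. Lemma \ref{lem:head} gives $\Pi_\mm g=\sum_k\varphi_kg_{k,\mm}$. The combined series converges absolutely and uniformly on $K'$, since it is dominated by $2\sum_k\beta_k\|\varphi_k\|_{K'}\sum_\mm N_\mm^{1/q-r+2\eps_0}$.

{\bf Step 4 (proof of \ref{b4}).} Let $\nu\in\Lambda_\mm$ and $z\in\Omega$. Rodrigues' formula, integration by parts and $\sqrt{2k+1}\le2^k$ give
\[
\Big\|\int g(z,y)L_\nu(y)\,d\mu\Big\|\le N_\mm^{-s}\sup_y\frac{\|\partial_y^\nu g(z,y)\|}{\nu!},
\]
with $y$ ranging over the tail of $K$. Use Cauchy's estimate with radius $\delta_1\nu_j/(4l^2m_l)$ in each variable $j\in B_l$ with $\nu_j>0$. These radii sum to at most $\delta_1/2$. Since $m^m\le e^mm!$ and $\nu_j^{\nu_j}\ge\nu_j!$, the supremum is at most
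\[
\prod_l\Big(\frac{4el^2}{\delta_1}\Big)^{m_l}\frac{m_l!}{\prod_{j\in B_l}\nu_j!}.
\]
For a block of size $b$ and degree $m$ we have
\[
\frac{m!}{\prod_j\nu_j!}\binom{b+m-1}m\le(4b)^m.
\]
If $m\le b$, this holds because the binomial coefficient is at most $(2b)^m/m!$. If $m>b$, the binomial coefficient is at most $4^m$ and the multinomial coefficient is at most $b^m$. The product of the binomial coefficients over all blocks is $d_\mm$. The integral is therefore bounded by $N_\mm^{1-s+\eps_0}/d_\mm$, and Lemma \ref{lem:head} finishes the proof.\qed

\subsection{Proof of Theorems \ref{th:upper} and \ref{th:small}}\label{app:upper}
We first treat one output block. Step 1 converts coefficientwise bounds into bounds on the test error. Steps 2 and 3 compare the ridge estimator with diagonal shrinkage, following the plan of \cite{RZ}, but with a matrix Chernoff bound as in \cite{CDL}. Steps 4 and 5 sum over the output blocks.

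We use the following consequence of \cite[Theorem 1.1]{Tro}. Let $S$ be a sum of independent positive semidefinite $d\times d$ matrices of norm at most $R$, with $\IE S=vI$. Then
\begin{equation}\label{eq:chernoff}
\mathbb P(\lambda_{\min}(S)\le v/2)\le d\,e^{-v/(8R)}.
\end{equation}

Let $g\in\HH(D;\V)$ and $\lambda>0$, and define
\[
w_\alpha=\frac{\kappa_\alpha^2}{\kappa_\alpha^2+\lambda},\qquad\NN=\sum_\alpha w_\alpha\omega_\alpha^2,\qquad g^\lambda=\sum_\alpha w_\alpha g_\alpha\psi_\alpha,\qquad B=\|g-g^\lambda\|_{L^2(\mu)}^2.
\]
All constants below are independent of $\lambda$. Since $w_\alpha\le(\kappa_\alpha^2/\lambda)^{\varrho/2}$, Lemma \ref{lem:blocks} \ref{b2} gives
\begin{equation}\label{eq:N}
\NN\lesssim\lambda^{-\varrho/2}.
\end{equation}

{\bf Step 1 (from coefficients to test error).} We show that every random $f=\sum_\alpha f_\alpha\psi_\alpha$ with
\begin{equation}\label{eq:coef}
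\IE\|f_\alpha-w_\alpha g_\alpha\|^2\lesssim\omega_\alpha^2w_\alpha\lambda\qquad\text{for all }\alpha
\end{equation}
satisfies
\begin{equation}\label{eq:transfer}
\big(\IE\|f-g\|^2_{L^p(\mu')}\big)^{1/2}\lesssim\min\{1,\lambda\}^{\theta/2}.
\end{equation}
Fix $(k,\mm)$. Then $w=w_\alpha$ and $\kappa=\kappa_\alpha$ do not depend on $\nu\in\Lambda_\mm$. With $\tau=\min\{\kappa,\sqrt\lambda\}$ we have $w\lambda\le\tau^2$ and $(1-w)\kappa\le\tau$. By Lemma \ref{lem:blocks} \ref{b3}, $f-g=\sum_{k,\mm}\varphi_kR_{k,\mm}$, where
\[
R_{k,\mm}=\sum_{\nu\in\Lambda_\mm}\big(f_{(k,\nu)}-wg_{(k,\nu)}\big)L_\nu-(1-w)g_{k,\mm}.
\]
We claim that
\begin{equation}\label{eq:R}
\big(\IE\|R_{k,\mm}\|^2_{L^p(\mu')}\big)^{1/2}\lesssim\|\varphi_k\|_K\,N_\mm^{s-r+4\eps_0}\,d_\mm^{1-1/p}\,\tau.
\end{equation}
For $p=\infty$, the triangle inequality and Lemma \ref{lem:blocks} \ref{b1}, \ref{b3} bound the root mean square of $\|R_{k,\mm}\|_K$ by $C\|\varphi_k\|_KN_\mm^{2\eps_0}d_\mm\tau$. Passing to $K'$ costs the factor $N_\mm^{s-r+\eps_0}$.

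For $p=2$ we have $q=1$. By Lemma \ref{lem:blocks} \ref{b4}, each coefficient of $R_{k,\mm}$ has root mean square at most $C\|\varphi_k\|_KN_\mm^{\eps_0}\tau$. Expand the squared norm. By Lemma \ref{lem:blocks} \ref{b1}, at most $N_\mm^{\eps_0}d_\mm$ of the integrals $\int L_\nu L_{\nu'}\,d\mu'$ are nonzero, and each has modulus at most $N_\mm^{2(s-r+2\eps_0)}$. Cauchy--Schwarz gives \eqref{eq:R}.

The weights $\kappa$ are bounded, so $\tau\lesssim\min\{1,\lambda\}^{\theta/2}\kappa^{1-\theta}$. Summing \eqref{eq:R}, the left side of \eqref{eq:transfer} is at most a constant times
\[
\min\{1,\lambda\}^{\theta/2}\sum_k\beta_k^{1-\theta}\|\varphi_k\|_K\|\varphi_k\|_{K'}\sum_\mm N_\mm^{1/q-r+\theta(s-1/q)+5\eps_0}\,d_\mm^{\theta-1/p}.
\]
Since $1\le d_\mm\le N_\mm$, both sums converge by \eqref{eq:eps0}, \eqref{eq:headsums} and \eqref{eq:Nsum}. This proves \eqref{eq:transfer}.

{\bf Step 2 (the Gram operator).} In this step and the next, assume that $\lambda\ge n^{-2s}$ and $\NN\lesssim n^{c_0}$ for a fixed $c_0\in(0,1)$. Let $\Phi(x)=(\sqrt{w_\alpha}\psi_\alpha(x))_\alpha$, so that $\|\Phi(x)\|^2\le\NN$ on $K$. Put
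\[
W=\operatorname{diag}(w_\alpha),\qquad\hat S=\frac1n\sum_{i=1}^n\Phi(X_i)\Phi(X_i)^T,\qquad A=\hat S+I-W.
\]
Then $\IE A=I$. Also $A\succeq I-W$, so $\|A^{-1}\|\lesssim n^{2s}$ for every design.

With $S_1=\sum_\alpha\kappa_\alpha\omega_\alpha^2<\infty$, define the head $H=\{\alpha:\kappa_\alpha>\lambda/(8S_1)\}$. It satisfies $|H|\le8S_1^2/\lambda$ and $\sum_{\alpha\notin H}w_\alpha\omega_\alpha^2\le1/8$. By \eqref{eq:chernoff}, the principal submatrix $A_H$ satisfies $A_H\succeq I/2$ outside an event of probability at most $|H|e^{-n/(8(\NN+1))}$. This probability decays faster than any power of $n$.

Off that event, split a vector as $\boldsymbol c=\boldsymbol c_H+\boldsymbol c_{H^c}$. The inequality $(x+y)^2\ge x^2/2-y^2$ gives
\[
\boldsymbol c^TA\boldsymbol c\ge\tfrac12\boldsymbol c_H^TA_H\boldsymbol c_H+\big(\tfrac78-\tfrac18\big)\|\boldsymbol c_{H^c}\|^2\ge\tfrac14\|\boldsymbol c\|^2,
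\]
that is, $\|A^{-1}\|\le4$.

{\bf Step 3 (coefficients of the ridge estimator).} Let $Y_i=g(X_i)+\mathcal E_i$. Here the $\mathcal E_i$ are i.i.d., centred and independent of the design, and $\IE\|\mathcal E_i\|^2\le n\lambda$. Let $\hat f$ minimize \eqref{eq:ridge} for these data, and write $\hat f_\alpha=\sqrt{w_\alpha}\hat c_\alpha$. The normal equations read $A\hat{\boldsymbol c}=n^{-1}\sum_i\Phi(X_i)Y_i$, where the vectors have entries in $\V$. With $c^0_\alpha=\sqrt{w_\alpha}g_\alpha$ we obtain $\hat{\boldsymbol c}-\boldsymbol c^0=A^{-1}U+A^{-1}V$, where
\[
U=\frac1n\sum_i\Phi(X_i)\mathcal E_i,\qquad V=\frac1n\sum_i\Phi(X_i)(g-g^\lambda)(X_i)-(I-W)\boldsymbol c^0.
\]
Conditioning on the design and using $\hat S\preceq A$ and Step 2, we get
\[
\IE\|(A^{-1}U)_\alpha\|^2\le\lambda\,\IE(A^{-1}\hat SA^{-1})_{\alpha\alpha}\le\lambda\,\IE\|A^{-1}\|\lesssim\lambda.
\]
The vector $V$ is a centred average of i.i.d.\ terms, so $\IE\|V\|^2\le\NN B/n$. Moreover $\|\boldsymbol c^0\|\le1$ gives $\|g-g^\lambda\|_K\le1+\sqrt\NN$, and hence $\|V\|\lesssim n$ for every design. Splitting according to the event in Step 2 gives $\IE\|A^{-1}V\|^2\lesssim\NN B/n+\lambda$. We conclude that
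\begin{align}
\IE\|\hat f_\alpha-w_\alpha g_\alpha\|^2&\lesssim w_\alpha(\lambda+\NN B/n),\label{eq:single}\\
\IE\|\hat f-g\|^2_{L^2(\mu)}&\lesssim B+\lambda(\NN+1).\label{eq:global}
\end{align}

{\bf Step 4 (proof of Theorem \ref{th:upper}).} Fix $Q$, and let $g$ be $Q^t$ times the projection of $g_0$ onto $\V_Q$. Then $g\in\HH(D;\V_Q)$, and the noise in $Y_i^Q$ has second moment $\sigma^2Q^{2t+1}=n\lambda$. Since $\lambda\ge\sigma^2/n$, \eqref{eq:N} gives $\NN\lesssim n^{\varrho/2}$, so Steps 2 and 3 apply for large $n$.

Next we show that $\sum_\alpha\|g_\alpha\|^2\kappa_\alpha^{-\varrho}\lesssim1$. For $q=1$ this follows from Lemma \ref{lem:blocks} \ref{b2} and \ref{b4}. For $q=2$ we have $\varrho=2/3$, and Parseval's identity and Lemma \ref{lem:blocks} \ref{b3} bound the sum by
\[
4\sum_{k,\mm}d_\mm^2\kappa_{k,\mm}^{4/3}\le4\Big(\sum_\alpha\kappa_\alpha^{2/3}\Big)^2<\infty.
\]
As $(1-w_\alpha)^2\le(\lambda/\kappa_\alpha^2)^{\varrho/2}$, it follows that $B\lesssim\lambda^{\varrho/2}$. Hence $\NN B/n\lesssim1/n\lesssim\lambda$, and \eqref{eq:single} implies \eqref{eq:coef}. By Step 1,
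\[
\big(\IE\|\hat g_n-g_0\|^2_{L^p(\mu')}\big)^{1/2}\lesssim\sum_QQ^{-t}\Big(\frac{\sigma^2Q^{2t+1}}n\Big)^{\theta/2}\lesssim n^{-\theta/2},
\]
where the dyadic sum converges because $\theta<2t/(2t+1)$.

{\bf Step 5 (proof of Theorem \ref{th:small}).} Define $g$ as in Step 4. Now $\lambda\ge n_1^{-2s'}$, so $\NN\lesssim n_1^{s'\varrho}$ with $s'\varrho<1$. Steps 2 and 3 thus apply with sample size $n_1$, uniformly in $\sigma$. Lemma \ref{lem:blocks} \ref{b4} and $(1-w_\alpha)^2\kappa_\alpha^2\le\lambda w_\alpha$ give $B\le\lambda\NN$. By \eqref{eq:global}, $\IE\|\hat f^Q-g\|^2_{L^2(\mu)}\lesssim n_1\lambda$.

Given the first half of the sample, the bracket in \eqref{eq:corr} has mean $g_\alpha$ and variance at most $\lambda+\omega_\alpha^2\|\hat f^Q-g\|^2_{L^2(\mu)}/n_1$. Hence $\check f^Q$ satisfies \eqref{eq:coef}. For $0<\theta'\le\theta$ with $\theta'<2t/(2t+1)$, Step 1 gives
\[
\big(\IE\|\check g_n-g_0\|^2_{L^p(\mu')}\big)^{1/2}\lesssim\sum_QQ^{-t}\bigg(n^{-s'\theta}+\Big(\frac{\sigma^2Q^{2t+1}}n\Big)^{\theta'/2}\bigg)\lesssim n^{-s'\theta}+\Big(\frac{\sigma^2}n\Big)^{\theta'/2}.
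\]
Choose $\theta$ close to $\theta_*$, $\varrho$ close to $1/s$, $s'$ close to $s$, and $\theta'\ge\gamma$ close to $2\gamma$. The first term is then at most $n^{\eps-s\theta_*}$. The second is at most $n^\eps(\sigma^2/n)^\gamma$ if $\sigma^2/n\ge n^{-2s/\gamma}$, and at most $n^{-s}\le n^{-s\theta_*}$ otherwise.\qed

\subsection{Proof of Theorem \ref{th:lower}}\label{app:lower}
Let $\Delta=\sup_{z\in D}\|z\|_q$ and
\[
n'=\lceil n\log^2n\rceil,\qquad\tau_0=\frac1{2\Delta(2n')^s\log n},\qquad\tau_1=\frac\sigma{2\sqrt n},\qquad\tau=\max\{\tau_0,\tau_1\}.
\]
Perturbations of size $\tau_1$ are hidden by the noise. We show that perturbations of size $\tau_0$ can be hidden by the unknown dependence on distant coordinates. For fixed $\sigma>0$ and large $n$ we have $\tau=\tau_1$, so $\tau_0$ is needed only for $q=1$.

{\bf Step 1 (reduction to a hypercube).} Let $f_1,\dots,f_M$ be maps such that $G_\xi=\sum_j\xi_jf_j$ satisfies $2G_\xi\in\HH^t(D)$ for all $\xi\in\{-1,1\}^M$. With the Hamming distance $d_H$, suppose that
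\[
\|G_\xi-G_{\xi'}\|_{L^p(\mu')}\ge\Gamma\,d_H(\xi,\xi')/M.
\]
Suppose also that one of the following holds:
\begin{enumerate}[label=(\Alph*)]
\item $\sigma>0$ and $\|f_j\|_K\le\tau_1$ for all $j$.
\item $q=1$, and each $f_j$ depends only on the first $n'$ coordinates, takes values in the span of $\eta_1$, and satisfies $\|f_j\|_K\le\tau_0$.
\end{enumerate}
We show that $\mathfrak M_p(n,\sigma)\ge\Gamma/8$ for large $n$.

In case (A), let $P_\xi$ be the law of the data for $g_0=G_\xi$. If $d_H(\xi,\xi')=1$, the Kullback--Leibler divergence between $P_\xi$ and $P_{\xi'}$ is at most $2n\tau_1^2/\sigma^2=1/2$. By Pinsker's inequality their total variation distance is at most $1/2$.

In case (B), let $\zeta_j$ be independent centred normal variables of variance $\tau_0^2$, and put
\[
F(x)=\sum_{n'<j\le2n'}\zeta_jj^sx_j\,\eta_1.
\]
Let $\tilde F=F$ if $\max_j|\zeta_j|\le\tau_0\log n$, and $\tilde F=0$ otherwise. Then $G_\xi+\tilde F\in\HH^t(D)$, and $\mathbb P(\tilde F\ne F)\to0$. Let $P_\xi$ be the law of the data for the random ground truth $G_\xi+\tilde F$.

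Given the design, $(\langle F(X_i),\eta_1\rangle)_{i\le n}$ is Gaussian with covariance $\tau_0^2\sum_j\boldsymbol v_j\boldsymbol v_j^T$, where $\boldsymbol v_j=(j^sX_{ij})_{i\le n}$. These vectors are independent and uniform on $[-1,1]^n$. By \eqref{eq:chernoff}, $\sum_j\boldsymbol v_j\boldsymbol v_j^T\succeq(n'/6)I$ except with probability at most $ne^{-n'/(24n)}\to0$. Changing one sign of $\xi$ shifts the Gaussian vector by a vector of squared length at most $4n\tau_0^2$. On the good event the conditional divergence is thus at most $12n/n'\to0$. Replacing $F$ by $\tilde F$ changes total variation distances by $o(1)$, and adding noise does not increase them. Neighbouring laws $P_\xi$ are therefore again within distance $1/2$ for large $n$.

In both cases Assouad's lemma \cite[Theorem 2.12]{Tsy} gives $\max_\xi\IE_{P_\xi}d_H(\hat\xi,\xi)\ge M/4$ for every estimator $\hat\xi$. Let $\tilde g$ be an estimator of $g_0$. In case (B), integrate out the coordinates $j>n'$ with respect to $\mu'$. This operation contracts $L^p(\mu')$, and for large $n$ it maps $G_\xi+\tilde F$ to $G_\xi$. Choose $\hat\xi$ so that $G_{\hat\xi}$ is closest to the resulting estimator. The triangle inequality gives $\|\tilde g-g_0\|_{L^p(\mu')}\ge\frac12\|G_{\hat\xi}-G_\xi\|_{L^p(\mu')}$, and the claim follows.

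{\bf Step 2 (analytic continuation).} Take $M=1$ and $f_1=f\eta_1$, with $f$ from Lemma \ref{lem:theta} \ref{t4}. Step 1 gives $\mathfrak M_p\gtrsim\tau^\theta$ for each $\theta>\vartheta$. Since $\tau\ge\tau_0$, this implies $\mathfrak M_p\gtrsim n^{-\eps}\tau^\vartheta$ for every $\eps>0$.

{\bf Step 3 (input dimension).} Let $s_q=s+1-1/q$ and $M=\min\{n,\lfloor(2^{s+1}\Delta\tau)^{-1/s_q}\rfloor\}$. Use the maps $x\mapsto\tau j^sx_j\eta_1$ with $M<j\le2M$. H\"older's inequality gives $\sup_D\|G_\xi\|_t\le2^s\Delta\tau M^{s_q}\le1/2$. Moreover,
\[
\|G_\xi-G_{\xi'}\|_{L^p(\mu')}\gtrsim\tau M^{s-r}d_H(\xi,\xi')^{1-1/p},
\]
so Step 1 applies with $\Gamma\simeq\tau M^{s-r+1-1/p}$. As $\tau\ge\tau_0$, the number $M$ equals $\tau^{-1/s_q}$ up to a power of $\log n$. Hence $\mathfrak M_p\gtrsim n^{-\eps}\tau^{(r-1/q+1/p)/s_q}$.

{\bf Step 4 (output dimension).} If $\sigma>0$, use the constant maps $f_j=\tau_1\eta_j$ with $j\le M=\lfloor(2\tau_1)^{-2/(2t+1)}\rfloor$. Then $\|G_\xi\|_t\le\tau_1M^{t+1/2}\le1/2$, and case (A) applies with $\Gamma=2\tau_1\sqrt M$. Hence $\mathfrak M_p\gtrsim(\sigma^2/n)^{t/(2t+1)}$.

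Steps 2 and 3 show that $\mathfrak M_p\gtrsim n^{-\eps}\tau^{\theta_*}$ for every $\eps>0$. Since $\tau_0$ equals $n^{-s}$ up to a power of $\log n$, combining this with Step 4 proves both statements.\qed

\section{Proofs of Section \ref{sec:appl}}
\subsection{Proof of Proposition \ref{prop:explicit}}\label{app:explicit}
Denote the infimum by $v_*$. By \eqref{eq:green},
\[
D^\delta=\Big\{z\in\ell^1:\sum_jj^{-s}\big(\cosh\mathfrak g(j^sz_j)-1\big)<\delta\Big\},
\]
and $\Gamma_j$ is the maximum of $\mathfrak g(j^sx_j)$ over $x\in K'$. For $v_*<v\le1$, Lemma \ref{lem:strip} applies to every point of every $K'_J$. Together with $h(1)\le1$, this gives $h(1)\le v_*$.

Conversely, let $0<v<v_*$. The series defining $v_*$ exceeds $\delta$ at $v$, and hence so does its partial sum up to some $J$. Let $|\cdot|_*$ be the norm on $\IR^J$ with open unit ball $\{y:\sum_{j\le J}j^{-s}(\cosh y_j-1)<\delta\}$. It is convex, and it is nondecreasing in each variable on the positive orthant. Therefore $u(z)=|(\mathfrak g(j^sz_j))_{j\le J}|_*$ is psh. It vanishes on $K_J$ and is less than $1$ on $D_J$, so $u\in\UU_J(1)$. At a suitable corner of $K'_J$ it equals $|(\Gamma_j)_{j\le J}|_*\ge v$. Thus $h(1)\ge v_*$.\qed

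\end{document}
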